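\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rk}{rank}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kb}{\bar{k}}

\title{Weisfeiler--Leman and the Tame--Wild Dichotomy\\ for Modules and Group Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite-dimensional algebra over a finite field. We prove that the finite $A$-modules have bounded Weisfeiler--Leman (WL) dimension if and only if $A$ has tame representation type. For tame algebras the bound is an absolute constant. For every wild algebra, the largest WL dimension of a module with at most $n$ elements is $\Theta(\log n)$. The upper bound comes from a variable-elimination theorem: over any tame algebra, every primitive positive formula with $s$ free variables is equivalent to one that uses $O(s)$ variables in total. The proof does not require a classification of the $A$-modules.

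We then determine the finite groups $Q$ for which the extensions of elementary Abelian $p$-groups by $Q$ have bounded WL dimension. They are exactly those whose Sylow $p$-subgroups are cyclic, dihedral, semidihedral, or generalized quaternion. In these cases the dimension is at most linear in the number of generators of $Q$. Finally, we show that Hella's $2$-ary pebble game is strictly stronger on groups than the $1$-ary game, answering a question of Grochow and Levet.
\end{abstract}

\section{Introduction}

The Weisfeiler--Leman (WL) dimension of a finite structure measures how many variables are needed to describe it in first-order logic with counting. Equivalently, it measures how many pebbles Spoiler needs in Hella's bijective game \cite{CFI,Hella89,Hella96}. On a class of bounded dimension, the WL algorithm is a polynomial-time isomorphism test. A basic problem is therefore to find the structural property that separates bounded from unbounded dimension.

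Brachter \& Schweitzer \cite{BS20,BS22} began the study of this problem for finite groups. Grochow \& Levet \cite{GL25} showed that a constant number of pebbles identifies the groups without Abelian normal subgroups in the $2$-ary version of the game. Every other group has a nontrivial elementary Abelian normal subgroup $V$, which is a module for the quotient $G/V$. To go further, one has to understand what counting logic can say about modules.

The main dividing line in the theory of modules is Drozd's theorem \cite{Drozd}. An algebra is either \emph{tame}, in which case its indecomposable modules come in one-parameter families, or \emph{wild}, in which case its modules encode those of every other algebra. Grochow \& Qiao \cite{GQ15} suggested that this line might also separate the easy instances of group isomorphism from the hard ones. Polynomial time does not detect it when the algebra or the quotient is fixed. Module isomorphism is in $\mathsf{P}$ over every algebra \cite{CIK}, and so is isomorphism of extensions of Abelian groups by any fixed group \cite{Skresanov}. We show that counting logic detects it exactly.

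\medskip\noindent\textbf{Main Results.} Throughout, finite representation type counts as tame.

\begin{thm}\label{thm:modules}
There is an absolute constant $r_0$ such that the following holds for every finite-dimensional algebra $A$ over a finite field.
\begin{enumerate}[label=(\alph*)]
\item If $A$ is tame, then every finite $A$-module has WL dimension at most $3(r_0+1)$. Moreover, every primitive positive formula over $A$ with $s$ free variables is equivalent to one that uses at most $3(r_0+s)$ variables.
\item If $A$ is wild, then the largest WL dimension of an $A$-module with at most $n$ elements is $\Theta(\log n)$, with constants depending on $A$.
\end{enumerate}
\end{thm}

Thus no algebra has intermediate behavior, and tameness can be defined by a property of a pebble game on finite modules. Part (a) is the main work of the paper. The definition of tameness allows more and more families of modules as the dimension grows, and it gives no description of them. Even so, one number of variables suffices for all modules over all tame algebras. For groups we obtain the following.

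\begin{thm}\label{thm:groups}
Let $p$ be a prime, and let $Q$ be a finite group generated by $d\ge1$ elements. Consider the groups $G$ that have an elementary Abelian normal $p$-subgroup $V$ with $G/V\cong Q$.
\begin{enumerate}[label=(\alph*)]
\item If the Sylow $p$-subgroups of $Q$ are cyclic, dihedral, semidihedral, or generalized quaternion, then every such $G$ has WL dimension $O(d)$. The implied constant is absolute.
\item Otherwise, the largest WL dimension of such a group of order at most $n$ is $\Theta(\log n)$, with constants depending on $Q$. The lower bound holds for split extensions.
\end{enumerate}
\end{thm}

Here the trivial group is cyclic and the Klein four-group is dihedral. Part (a) gives, for instance, one constant bound for all extensions of elementary Abelian groups by cyclic groups, and for all extensions of elementary Abelian $2$-groups by $\mathrm{PSL}_2(q)$ with $q$ odd. Part (b) shows that a quotient of order $8$ already permits the largest possible growth. In passing, it answers the $1$-ary case of the lower bound question in \cite{GL25}. That paper also asks whether the $1$-ary and $2$-ary games are equivalent on groups. They are not.

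\begin{thm}\label{thm:hella}
There is an infinite family of groups $G$ that are identified in the $2$-ary game with $O(1)$ pebbles and $O(1)$ rounds, but require $\Omega(\log|G|)$ pebbles in the $1$-ary game.
\end{thm}

\noindent\textbf{Methods.} Present a module by a matrix over $A$. We write the identity map of the presentation as a sum of rank-one maps, added along a binary tree, so that every partial sum commutes with the matrix up to an error of bounded rank. Such a sum translates into a formula with boundedly many variables. We construct it by induction along a reduction of the matrix. Each reduction step adds a constant to the error, and the number of steps is unbounded. The key ingredient is the Splitting Lemma (Lemma~\ref{lem:split}), which breaks a map into a sum of maps with errors of rank at most $17$, and so prevents the errors from accumulating. If it failed, the modules over $A$ would encode systems of five subspaces of a vector space, which is impossible for a tame algebra.

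\medskip\noindent\textbf{Further Related Work.} Our reduction is a form of the matrix reduction algorithms of Drozd \cite{Drozd}, Crawley-Boevey \cite{CB88}, and Belitskii \cite{Belitskii}; see also Sergeichuk \cite{Sergeichuk}. The idea of reducing one block at a time, and of bounding each block by tameness, comes from that work. We give a self-contained version over finite fields.

The closest previous upper bound for groups is that of Grochow \& Levet \cite{GL26}, for coprime extensions of Abelian groups by groups with boundedly many generators. When the normal subgroup is elementary Abelian, this is the case of Theorem~\ref{thm:groups}(a) with trivial Sylow subgroup. Grochow \& Qiao \cite{GQ15} treat the same tame extensions as we do by group-theoretic algorithms, using explicit descriptions of the modules. For groups without Abelian normal subgroups, Brachter \cite{Brachter} proved an $O(\log\log n)$ bound on the $1$-ary dimension.

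Elek \cite{Elek} proposed a related characterization of tameness, in terms of approximating modules by direct sums of small ones. He proved this approximation property for string algebras. Eckert \cite{EckertHer,EckertClan} proved it for tame hereditary and clannish algebras, whose modules are classified. The use of dimension expanders as obstructions for wild Kronecker algebras is due to this line of work \cite{Elek,EckertWild}, and we borrow it in Section~\ref{sec:wild}. The effect of an almost split sequence on homomorphism counts, also used there, is classical \cite{ARS}.

\section{Preliminaries}

\subsection{Modules}
Let $k$ be a finite field with algebraic closure $\kb$, let $A$ be a finite-dimensional $k$-algebra, and put $\bar A=A\otimes_k\kb$. Modules are finite-dimensional right modules.

We call $A$ \emph{tame} if, in each dimension, all but finitely many indecomposable $\bar A$-modules lie in finitely many one-parameter algebraic families. We call $A$ \emph{wild} if for every finite-dimensional $\kb$-algebra $R$ there is an $R$--$\bar A$-bimodule $T$, free of finite rank over $R$, such that $-\otimes_RT$ sends non-isomorphic modules to non-isomorphic modules. Exactly one of these holds \cite{Drozd,CB88}; see also \cite[Ch.~XIX]{SS}. If $A$ is tame, then so is $A^{\mathrm{op}}$. The group algebra $\F_pQ$ is tame exactly when $Q$ satisfies the condition in Theorem~\ref{thm:groups}(a) \cite{BD}, \cite[Thm.~4.4.4]{Benson}.

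A \emph{presentation} $X$ is a homomorphism $m_X\colon X_1\to X_0$ between projective modules. We use tameness only through the following standard parameter count (cf.~\cite{delaPena}).

\begin{lem}\label{lem:params}
Let $A$ be tame. Suppose that a variety $\mathcal V$ parametrizes an algebraic family of presentations $X_1\to X_0$ over $\bar A$, with $X_1$ and $X_0$ fixed. If each isomorphism class has dimension at most $e$ in $\mathcal V$, then $\dim\mathcal V\le e+\dim X_0$.
\end{lem}

\begin{proof}
The cokernels are sums of at most $\dim X_0$ indecomposables of bounded dimension. Hence they are covered by finitely many families $(M_t)$, each with at most $\dim X_0$ parameters. Presentations with the same terms and isomorphic cokernels are isomorphic. So the constructible set $\{(v,t):\operatorname{coker}m_v\cong M_t\}$ has fibers of dimension at most $e$ over $t$, and it maps onto $\mathcal V$.
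\end{proof}

Consider one or more matrices, describing maps between spaces with chosen bases. We call them \emph{$b$-narrow} if the union of the bases has a linear order with the following property: after deleting at most $b$ rows and columns, every nonzero entry joins basis vectors at distance at most $b$.

\begin{fact}\label{fact:narrow}
There is an absolute constant $b_0$ such that, over any finite field, every indecomposable instance of each of the following problems has a $b_0$-narrow form:
\begin{enumerate}[label=(\roman*)]
\item a semilinear operator $V\to V$;
\item a pair of semilinear maps $V\to W$;
\item at most four linear maps $V\to W_i$.
\end{enumerate}
\end{fact}

This is read off from the classical normal forms. For (i), the form is a companion matrix \cite[Ch.~3]{Jacobson}. For (ii), it is the semilinear Kronecker form \cite{Djokovic}. Problem (iii) is dual to the four subspace problem \cite{Nazarova,GP}, for which \cite{MZ} lists the matrices over an arbitrary field. In each case the matrices consist of boundedly many zero, identity, shift, and companion blocks, together with boundedly many further rows and columns. One interleaves the indices of the blocks and deletes the dense line of each companion block.

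\subsection{Pebbling Game}
The $r$-pebble game is played on two groups, or on two $A$-modules, of the same size. In a round, Spoiler lifts a pair of pebbles and Duplicator chooses a bijection $f$. Spoiler then places the pair on some $x$ and $f(x)$. Spoiler wins when the two pebbled tuples fail to satisfy the same equations. These are word equations for groups, and linear equations $\sum x_ia_i=0$ with $a_i\in A$ for modules. Spoiler also wins if the sizes differ. In the \emph{$2$-ary} game, Spoiler may lift two pairs and place both using the same bijection.

For groups, this is Version II of \cite{BS20,GL25}. Version I changes the number of pebbles by at most an additive constant. We write $M\equiv_rN$ if Duplicator wins the ($1$-ary) $r$-pebble game. The \emph{WL dimension} of $M$ is the least $r$ such that $M\equiv_rN$ implies $M\cong N$; the usual convention subtracts one. The dimension is at most $\log_2|M|+1$, since Spoiler can pebble a generating set.

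A \emph{system} is a finite set of homogeneous linear equations over $A$. It presents a module $W$, and its solutions in $M$ correspond to the elements of $\Hom(W,M)$. A system has \emph{width at most $r$} if it has a tree decomposition with bags of at most $r$ variables, such that the variables of each equation lie in one bag. A \emph{primitive positive} (pp) formula is a system with some of its variables existentially quantified. If the system has width at most $r$ and the free variables lie in one bag, then the formula can be written with $r$ variables, by reusing them along the tree.

\begin{fact}[{\cite{Hella96,Dvorak,DJR}}]\label{fact:game}
Duplicator wins the $r$-pebble game from a position if and only if the two tuples satisfy the same $r$-variable formulas of counting logic, with equations as atomic formulas. For modules, $M\equiv_rN$ if and only if every system of width at most $r$ has equally many solutions in $M$ and in $N$.
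\end{fact}

\section{Descriptive Complexity of Modules over Tame Algebras}\label{sec:tame}

Throughout this section, $A$ is tame.

\subsection{Preliminaries}
A \emph{map} $f\colon X\to Z$ of presentations is any pair of $A$-homomorphisms $f_1\colon X_1\to Z_1$ and $f_0\colon X_0\to Z_0$. Its \emph{defect} is
\[
\partial f=f_0m_X-m_Zf_1\in\Hom_A(X_1,Z_0).
\]
The maps with zero defect are the \emph{homomorphisms}. For $\xi\in\Hom_A(X_1,Z_0)$ we abbreviate $g_0\xi f_1$ to $g\xi f$, so that $\partial(gf)=g\,\partial f+(\partial g)f$. For $u\in Z_0$ and $c\in\Hom_A(X_1,A)$, we write $uc$ for the homomorphism $x\mapsto u\,c(x)$. These span $\Hom_A(X_1,Z_0)$. The \emph{rank} of $\xi$ is the least number of terms $uc$ with sum $\xi$.

Fix a presentation $P$, and consider the following data:
\begin{itemize}
\item a unital algebra $E$ of maps $P\to P$;
\item composition series $C_1\supset C_2\supset\cdots$ of the right $E$-module $\Hom_A(P_1,A)$ and $U_1\supset U_2\supset\cdots$ of the left $E$-module $P_0$, whose factors we call \emph{layers};
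\item a set $\Lambda$ of pairs $(i,j)$ of layer indices, closed under increasing either coordinate.
\end{itemize}
Put $\cD=\sum_{(i,j)\in\Lambda}U_jC_i$, an $E$-bimodule. One should think of $\cD$ as the part of the matrix $m_P$ that has not yet been reduced.

We extend the data to summands of powers of $P$. An \emph{object} $X$ is an idempotent $e\in M_n(E)$, with terms $X_1=eP_1^n$ and $X_0=eP_0^n$. If $Z$ is a second object $e'\in M_{n'}(E)$, we put
\[
\cK(X,Z)=e'E^{n'\times n}e,\qquad \cD(X,Z)=e'\cD^{n'\times n}e,\qquad C_i(X)=C_i^ne,\qquad U_j(Z)=e'U_j^{n'}.
\]
The objects and the spaces $\cK(X,Z)$ form a Krull--Schmidt category $\cK$. Its radical $\rad(X,Z)$ consists of the matrices with entries in $\rad E$. A \emph{completion} of $X$ is a presentation $X_1\to X_0$ whose matrix lies in $e\,m_P^{\oplus n}e+\cD(X,X)$. We use the same letter for a completion and its object.

\begin{defi}
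The data form a \emph{stage} for $P$ if
\begin{enumerate}[label=(S\arabic*)]
\item $\partial E\subseteq\cD$; and
\item every homomorphism between completions lies in $\cK$, and this remains true when all the spaces above are tensored with $\kb$.
\end{enumerate}
\end{defi}

At a stage, $\partial\cK(X,Z)\subseteq\cD(X,Z)$ for all completions $X,Z$. Call $uc$ \emph{elementary} if $u\in U_j(Z)$ and $c\in C_i(X)$ for some $(i,j)\in\Lambda$. The \emph{cost} of $f\in\cK(X,Z)$ is the least number of elementary terms with sum $\partial f$. Cost is subadditive under sums and under composition, and it is at least the rank of $\partial f$. An isomorphism and its inverse have the same cost. We record four further properties.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{Types.} A \emph{type} is an indecomposable object. Radical maps send each term of the two series into the next term. The space $C_i(X)/C_{i+1}(X)$ is nonzero for exactly one isomorphism class of types $X$. For that class it is one-dimensional over the residue field of the local algebra $\cK(X,X)$. The same holds for $U_j/U_{j+1}$.

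\item \emph{Linear completions.} For a type $X$, the Wedderburn--Malcev theorem gives a field $K\subseteq\cK(X,X)$ complementary to the radical. Given any completion, the derivation $\partial\colon K\to\cD(X,X)$ is inner, because $K/k$ is separable. Say $\partial\beta=\beta\eta-\eta\beta$. Replacing $m_X$ by $m_X-\eta$ gives a completion for which $K$ consists of homomorphisms. We call such a completion \emph{linear}, with \emph{coefficient field} $K$.

\item \emph{Transport and restriction.} Direct sums of completions are completions. If $g\in\cK(X,Z)$ is invertible, then $gm_Xg^{-1}=m_Z+(\partial g)g^{-1}$ is a completion of $Z$. For any completion $Z$, the data $\cK(Z,Z)$, $C_i(Z)$, $U_j(Z)$, $\Lambda$ form a stage for $Z$, once zero layers are discarded.

\item \emph{Duality.} The functor $\Hom_A(-,A)$ turns a stage over $A$ into a stage over $A^{\mathrm{op}}$. It exchanges the two series, reverses maps, and preserves cost.
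\end{enumerate}

The \emph{initial stage} takes $E$ to be the algebra of all maps and $\Lambda$ to be the set of all pairs. A \emph{step} removes a minimal pair $(i,j)$ from $\Lambda$. Let $\cD'$ be the resulting $E$-bimodule, and put
\[
E'=\{f\in E:\partial f\in\cD'\}.
\]
Refine both series to composition series over $E'$. A pair of new layers belongs to $\Lambda'$ if it lies within a pair of old layers in $\Lambda\setminus\{(i,j)\}$. We use primes for the new data.

\begin{lem}\label{lem:stage}
A step produces a stage. Every new completion is an old completion, and for new completions
\[
\cK'(X,Z)=\{f\in\cK(X,Z):\partial f\in\cD'(X,Z)\}.
\]
The old cost of a map in $\cK'$ is at most its new cost. Every sequence of steps ends, with $\Lambda=\emptyset$.
\end{lem}

\begin{proof}
By the product rule, $E'$ is a subalgebra, and it satisfies (S1). New completions are old completions because $E'\subseteq E$ and $\cD'\subseteq\cD$. Let $X,Z$ be new completions with idempotents $e,e'$, and let $f=e'fe\in\cK(X,Z)$. The defects of $e$ and $e'$ with respect to powers of $P$ lie in $\cD'$. So, modulo $\cD'$, the defect of $f\colon X\to Z$ equals its defect as a map between powers of $P$. This proves the displayed formula. The formula and the old (S2) give the new (S2), also over $\kb$.

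New elementary terms are old elementary terms, which gives the statement about cost. Finally, each step decreases $\sum_{(i,j)\in\Lambda}\dim(C_i/C_{i+1})\dim(U_j/U_{j+1})$.
\end{proof}

\subsection{A Single Step}

We first show that a step only glues old types together along a narrow matrix.

\begin{lem}\label{lem:step}
There is an absolute constant $b$ such that the following holds for a step removing $(i,j)$.
\begin{enumerate}[label=(\alph*)]
\item Let $X$ be a linear completion of an old type, with coefficient field $k[\alpha]$, and let $Z$ be an old completion. If $C_i(X)=C_{i+1}(X)$, then $\cD(X,Z)=\cD'(X,Z)$. Otherwise, for every $c\in C_i(X)\setminus C_{i+1}(X)$,
\[
\cD(X,Z)=\cD'(X,Z)+\partial\cK(X,Z)+\sum_{t=0}^{3}U_j(Z)\,c\alpha^t .
\]
\item Let $X$ be a new type. For some $1\le a\le4$ there are a new completion $X'$ of $X^a$, linear completions $Y_1,\dots,Y_n$ of old types, and maps $\iota_l\in\cK(Y_l,X')$ and $\pi_l\in\cK(X',Y_l)$ with $\sum_l\iota_l\pi_l=1$, such that every $\iota_l$, every $\pi_l$, and every partial sum $\sum_{h\le l}\iota_h\pi_h$ has old cost at most $b$.
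\end{enumerate}
\end{lem}

\begin{proof}
Fix one linear completion in each isomorphism class of old types. For part (a), include $X$ among them. A completion is \emph{standard} if its matrix is $m^0+\mu$, where $m^0$ is a direct sum of the fixed completions and $\mu\in\cD$. By (F3), every completion is isomorphic to a standard one, through a homomorphism in $\cK$.

Let $Y$ and $Y'$ be the fixed types on which $C_i/C_{i+1}$ and $U_j/U_{j+1}$, respectively, are nonzero. Let $L$ and $K$ be their respective coefficient fields, and let $c$ and $u$ generate these two layers. For every ordered pair of fixed types other than $(Y,Y')$ we have $\cD=\cD'$. Put
\[
F=\cD(Y,Y')\big/\big(\cD'(Y,Y')+\partial\rad(Y,Y')\big).
\]
As $K$ and $L$ consist of homomorphisms, $F$ is a $K$--$L$-bimodule, and it is generated by $uc$. A standard completion $Z$ yields a matrix $\bar\mu_Z$ over $F$, with a column for each copy of $Y$ and a row for each copy of $Y'$.

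Write a map $f\in\cK(Z,Z')$ between standard completions as $f_s+f_r$, where $f_s$ is a block matrix over the coefficient fields and $f_r$ is radical. By (F1), radical maps multiply $\cD$ into $\cD'$. Hence
\[
\partial f\equiv\partial^0f_r+f_s\mu_Z-\mu_{Z'}f_s\pmod{\cD'},
\]
where $\partial^0$ is the defect with respect to the matrices $m^0$. It follows that
\begin{equation}\label{eq:lift}
\partial(f_s+f_r)\in\cD'\ \text{ for some radical } f_r
\quad\Longleftrightarrow\quad f_s\bar\mu_Z=\bar\mu_{Z'}f_s .
\end{equation}
The same holds over $\kb$.

\emph{The size of $F$.} Let $\kappa=\dim_KF$, $\lambda=\dim_LF$, and $h=\dim_kF$, and assume $h>0$. Suppose first that $Y\ne Y'$. Lift a basis of $F$ to $\cD(Y,Y')$. This gives a family of standard completions of $Y^{2N}\oplus (Y')^{\kappa N}$ over $\kb$, in which every matrix $\bar\mu$ occurs once. The family has dimension $2h\kappa N^2$. By (S2) and \eqref{eq:lift}, each isomorphism class lies in an orbit of the group of invertible $f_s$. This group has dimension $(h/\lambda)4N^2+h\kappa N^2$. For large $N$, Lemma~\ref{lem:params} gives $2\kappa\le 4/\lambda+\kappa$, that is, $\kappa\lambda\le4$. If $Y=Y'$, the same count on $Y^N$ gives $hN^2\le(h/\kappa)N^2+O(N)$, so $\kappa=\lambda=1$.

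\emph{Part (a).} The first assertion is immediate. For the second, we have $X=Y$ and $L=k[\alpha]$. The module $F$ is cyclic over the commutative ring $K\otimes_kL=K[\alpha]$, and its dimension over $K$ is at most $4$. So
\begin{equation}\label{eq:four}
F=\sum_{t=0}^3K\,uc\,\alpha^t .
\end{equation}
We may assume that $Z$ is standard. Apply \eqref{eq:four} to each copy of $Y'$ in $Z$, and use that $\partial^0f\equiv\partial f\pmod{\cD'}$ for radical $f$. This proves (a).

\emph{Part (b).} Take a new completion of $X$, and put it in standard form. Its matrix $\bar\mu$ is indecomposable, where blocks of all types are counted as indices. Otherwise, \eqref{eq:lift} would lift a nontrivial idempotent $f_s$ to an element of the local algebra $\cK'(X,X)$ that is neither nilpotent nor invertible.

We claim that, for some $a\le4$, the matrix $\bar\mu^{\oplus a}$ is equivalent under an invertible $f_s$ to an $O(b_0)$-narrow matrix. This is clear if there is only one block. Otherwise $F\ne0$, only $Y$ and $Y'$ occur, and we have the following cases.
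\begin{itemize}
\item \textbf{Case 1:} $Y=Y'$. Then $\bar\mu$ is a semilinear operator, and Fact~\ref{fact:narrow}(i) applies.
\item \textbf{Case 2:} $\kappa=\lambda=2$. Then $K\cong L$. Since $K\otimes_kK$ is a product of copies of $K$, the bimodule $F$ is a sum of two twisted copies of $K$. So Fact~\ref{fact:narrow}(ii) applies.
\item \textbf{Case 3:} $Y\neq Y'$, $\kappa=1$, and $\lambda\le4$. Then $F=K$ and $L\subseteq K$ has degree $\lambda$. The matrix $\bar\mu$ is an $L$-linear map from an $L$-space $V$ to a $K$-space $W$. As an instance of the same problem, $V\otimes_LK\to W\otimes_LK$ is isomorphic to $\bar\mu^{\oplus\lambda}$. Now $W\otimes_LK=\bigoplus_\sigma W_\sigma$, where $\sigma$ ranges over $\mathrm{Gal}(K/L)$ and the two actions of $K$ on $W_\sigma$ differ by $\sigma$. For the second action we thus have $\lambda$ linear maps $V\otimes_LK\to W_\sigma$. They have at most $\lambda$ indecomposable summands, since $\bar\mu^{\oplus\lambda}$ has exactly $\lambda$. Choose narrow bases by Fact~\ref{fact:narrow}(iii). The basis of $W_\sigma$ is also a basis for the first action. Replace each basis vector of $V\otimes_LK$ by an $L$-basis of the line it spans. This gives the claim with $a=\lambda$.
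\item \textbf{Case 4:} $Y\ne Y'$, $\lambda=1$, and $\kappa\le4$. This is the transpose of Case 3.
\end{itemize}

Write the narrow matrix as the sum of a banded matrix and $O(b_0)$ single rows and columns. By \eqref{eq:four}, a single entry, and even a whole column, lifts to a sum of four elementary terms. By symmetry, so does a whole row. Let $Z$ be the standard completion defined by these lifts, with blocks $Y_1,\dots,Y_n$ in the narrow order. The inclusions and projections of the blocks have bounded cost. So does the projection onto $Y_1\oplus\dots\oplus Y_l$, since only boundedly many entries of the band cross the cut.

By \eqref{eq:lift}, there is an invertible $g\in\cK(Z,X^a)$ with $\partial g\in\cD'$. Let $X'$ have the matrix $gm_Zg^{-1}$. It differs from $m_X^{\oplus a}$ by an element of $\cD'$, so $X'$ is a new completion. Transporting the inclusions and projections by $g$ proves (b).
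\end{proof}

\subsection{The Splitting Lemma}

Fix a stage, a linear completion $X$ of a type with coefficient field $K=k[\alpha]$, and a completion $Z$. We show that, modulo defects of maps, boundedly many functionals $c$ account for all of $\cD(X,Z)$.

For a completion $W$, put
\[
B(W)=\partial\cK(W,Z),\qquad \cD_i(W)=\sum_{(h,j)\in\Lambda,\ h\ge i}U_j(Z)C_h(W).
\]
We abbreviate $B=B(X)$ and $\cD_i=\cD_i(X)$. If $C_i(X)\neq C_{i+1}(X)$, choose $c_i\in C_i(X)\setminus C_{i+1}(X)$ and put
\[
\Pi_i=\sum_{j:\,(i,j)\in\Lambda}\ \sum_{t=0}^3U_j(Z)\,c_i\alpha^t .
\]
Otherwise put $\Pi_i=0$. The space $\Pi_i\subseteq\cD_i$ is stable under left multiplication by $\cK(Z,Z)$. Since the $U_j$ form a chain, each element of $\Pi_i$ is a sum of four elementary terms.

\begin{lem}\label{lem:layer}
For every $i$ we have $\cD_i\subseteq B+\Pi_i+\cD_{i+1}$.
\end{lem}

\begin{proof}
If $C_i(X)=C_{i+1}(X)$, then $\cD_i=\cD_{i+1}$. So assume otherwise. By (F3), the given stage restricts to a stage for $X\oplus Z$. From there perform an auxiliary sequence of steps, always removing the lexicographically least pair.

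The projections onto $X$ and $Z$, and the elements of $K$, are homomorphisms. So they survive in every auxiliary stage. Hence $Z$ remains a completion, and $X$ remains a linear completion of a type with coefficient field $K$. The nonzero layers of $X$ are one-dimensional over $K$, so they are never refined.

Consider the steps whose first coordinate lies within the original layer $i$. They are consecutive. Before them, the current space $\cD(X,Z)$ is $\cD_i$, and after them it is $\cD_{i+1}$. Apply Lemma~\ref{lem:step}(a), with $c=c_i$, to each of these steps. The defects of maps that occur there lie in $B$, and the terms $U_j(Z)c_i\alpha^t$ lie in $\Pi_i$. So each step leaves the current space unchanged modulo $B+\Pi_i$.
\end{proof}

\begin{prop}\label{prop:ports}
There is a set $I$ of at most four indices such that $\cD(X,Z)=B+\sum_{i\in I}\Pi_i$.
\end{prop}

\begin{proof}
Choose indices greedily. Start with $T_0=B$. If $T_{l-1}\ne\cD(X,Z)$, let $i_l$ be the largest index with $T_{l-1}+\cD_{i_l}=\cD(X,Z)$, and put $T_l=T_{l-1}+\Pi_{i_l}$. By Lemma~\ref{lem:layer}, $T_l+\cD_{i_l+1}=\cD(X,Z)$, so the indices strictly increase.

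Suppose that five indices are chosen. We have $\Pi_{i_h}\subseteq\cD_{i_l+1}$ for $h>l$. So the maximality of $i_l$ gives
\begin{equation}\label{eq:indep}
\cD_{i_l}\not\subseteq T^{l}:=B+\cD_{i_l+1}+\sum_{h\ne l}\Pi_{i_h}\qquad(1\le l\le5).
\end{equation}
We will encode systems of five subspaces in completions. From now on, completions and the spaces attached to them are taken over $\kb$. The symbols $B,\cD_i,\Pi_i,T^l,K$ keep their meaning over $k$, and tensor products are over $k$.

\emph{An invariant.} For a completion $W$, put $S(W)=\cK(W,X)/\rad(W,X)$ and
\[
N_l(W)=\{\phi\in S(W):\ \cD_{i_l}\phi\subseteq B(W)+\cD_{i_l+1}(W)\}.
\]
This is well defined, because a radical $\phi$ sends $\cD_{i_l}$ into $\cD_{i_l+1}(W)$. Let $\Psi(W)$ be the space $S(W)$ with its five subspaces $N_l(W)$. By (S2), an isomorphism of presentations between completions lies in $\cK$, as does its inverse. Composition with it preserves radicals, the spaces $\cD_i(\cdot)$, and the spaces $B(\cdot)$. Hence isomorphic completions have isomorphic invariants $\Psi$.

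\emph{A family.} Let $V=\kb^{2N}$, and let $V_1,\dots,V_5\subseteq V$ be the graphs of five arbitrary $N\times N$ matrices. Identify $\cD(X^{2N},Z)$ with $\cD_1\otimes V$, and put
\[
\Pi=\sum_{l=1}^5\Pi_{i_l}\otimes V_l .
\]
Tensoring fixed bases of the $\Pi_{i_l}$ with the natural bases of the $V_l$ gives a spanning list $\xi_1,\dots,\xi_n$ of $\Pi$. It depends algebraically on the five matrices, and $n=O(N)$ does not depend on them. Let $W$ be the completion of $X^{2N}\oplus Z^n$ with matrix
\[
m_W=\begin{pmatrix}m_X^{\oplus2N}&0\\ \xi&m_Z^{\oplus n}\end{pmatrix},
\]
where $\xi$ is the column with entries $\xi_1,\dots,\xi_n$.

A map $(f,g_1,\dots,g_n)\in\cK(W,Z)$ has defect $(\partial f+\sum_ag_a\xi_a,\ \partial g_1,\dots,\partial g_n)$. The sum $\sum_ag_a\xi_a$ always lies in $\Pi$. Every element of $\Pi$ arises from scalars $g_a$, and these have zero defect. Therefore
\[
B(W)=(B\otimes V+\Pi)\oplus B(Z)^n .
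\]
It follows that $\Psi(W)=\Psi_0\oplus\Psi(Z)^n$, where $\Psi_0$ is the space $K\otimes V$ with the subspaces
\[
N_l=\{\phi\in K\otimes V:\ \cD_{i_l}\phi\subseteq(B+\cD_{i_l+1})\otimes V+\Pi\}.
\]

We claim that $N_l=K\otimes V_l$. The inclusion $\supseteq$ follows from Lemma~\ref{lem:layer}. Conversely, let $\phi\in N_l$, and let $\theta$ be a linear functional on $V$ that vanishes on $V_l$. Then $\beta=(1\otimes\theta)\phi\in K\otimes\kb$ satisfies $\cD_{i_l}\beta\subseteq T^l\otimes\kb$. Write $\beta=\sum_a\beta_a\otimes t_a$, with the $t_a$ linearly independent over $k$. Then $\cD_{i_l}\beta_a\subseteq T^l$ for each $a$. A nonzero $\beta_a$ is invertible, so it would give $\cD_{i_l}\subseteq T^l$, contrary to \eqref{eq:indep}. Thus $\beta=0$ for every $\theta$, which proves the claim.

So $\Psi(W)$ is the direct sum of $[K:k]$ copies of $(V;V_1,\dots,V_5)$ and a fixed system. By the Krull--Schmidt theorem, the isomorphism class of $W$ determines $(V;V_1,\dots,V_5)$ up to $\mathrm{GL}(V)$. Our family has dimension $5N^2$, its isomorphism classes have dimension at most $4N^2$, and $\dim W_0=O(N)$. This contradicts Lemma~\ref{lem:params} for large $N$.
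\end{proof}

\begin{lem}[Splitting Lemma]\label{lem:split}
Let $X$ be a linear completion of a type, and let $Z$ be any completion. Every map of cost $n$ in $\cK(X,Z)$ is a sum of $n+1$ maps in $\cK(X,Z)$, each of cost at most $17$. The same holds for $\cK(Z,X)$.
\end{lem}

\begin{proof}
Let $\Pi=\sum_{i\in I}\Pi_i$ be as in Proposition~\ref{prop:ports}. Each element of $\Pi$ is a sum of $16$ elementary terms. Write $\partial f=\xi_1+\dots+\xi_n$ with each $\xi_a$ elementary. Write $\xi_a=\partial f_a+\eta_a$ with $f_a\in\cK(X,Z)$ and $\eta_a\in\Pi$. Then $f_a$ has cost at most $17$. The remainder $f-\sum_af_a$ has defect $\sum_a\eta_a\in\Pi$, so it has cost at most $16$. The statement for $\cK(Z,X)$ follows by (F4), since $A^{\mathrm{op}}$ is tame.
\end{proof}

\subsection{Main Results}

\begin{defi}
For a presentation $P$, let $\cI_r$ be the smallest set of maps $P\to P$ such that
\begin{enumerate}[label=(\roman*)]
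\item $f\in\cI_r$ whenever $\rk\partial f\le r$ and $f_0=uc$ for some $u\in P_0$ and $c\in\Hom_A(P_0,A)$;
\item $f+g\in\cI_r$ whenever $f,g\in\cI_r$ and $\rk\partial(f+g)\le r$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:identity}
Let $r_0=34(69+b)^2$. For every presentation $P$, the identity map of $P$ lies in $\cI_{r_0}$.
\end{prop}

\begin{proof}
Perform steps from the initial stage until $\Lambda=\emptyset$. The presentation $P$ is a completion at every stage. We prove the following by induction along the sequence of stages.

\medskip\noindent\textbf{Claim.} \emph{Let $X$ be a linear completion of a type. If $\iota\in\cK(X,P)$ and $\pi\in\cK(P,X)$ both have cost at most $17$, then $\iota\pi\in\cI_{r_0}$.}
\medskip

At the initial stage, one term of a type is zero and the other is an indecomposable projective, hence a summand of $A$. So $(\iota\pi)_0$ factors through $A$, and rule (i) applies.

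Now assume the Claim before a step, and let $X,\iota,\pi$ be as in the Claim after it. Take $X'$, $Y_l$, $\iota_l$, $\pi_l$ from Lemma~\ref{lem:step}(b).

We first replace $X$ by $X'$. The identity of $X$ factors through $X'$ in $\cK'$. Split both factors by Lemma~\ref{lem:split} at the new stage. As $\cK'(X,X)$ is local, we obtain $u\in\cK'(X,X')$ and $v\in\cK'(X',X)$, of cost at most $17$, such that $vu$ is invertible. Put $\iota'=\iota(vu)^{-1}v$ and $\pi'=u\pi$. Their new costs, and hence their old costs, are at most $68$ and $34$. We have
\[
\iota\pi=\iota'\pi'=\sum_{l=1}^n(\iota'\iota_l)(\pi_l\pi').
\]

From here on we work at the old stage. Both $\iota'\iota_l$ and $\pi_l\pi'$ have cost at most $68+b$. By Lemma~\ref{lem:split}, each is a sum of at most $69+b$ maps of cost at most $17$. So the $l$-th summand is a sum of at most $(69+b)^2$ products. Each product lies in $\cI_{r_0}$ by induction, and has cost at most $34$. All partial sums of these products have cost at most $r_0$, so the $l$-th summand lies in $\cI_{r_0}$.

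The sum of the first $l$ summands is $\iota'\big(\sum_{h\le l}\iota_h\pi_h\big)\pi'$, which has cost at most $102+b\le r_0$. Adding the summands in order gives $\iota\pi\in\cI_{r_0}$. This proves the Claim.

At the final stage $\cD=0$. So every map in $\cK$ has cost zero, and every completion of a type is linear. Decompose $P$ into types. Its identity is then a sum of maps $\iota\pi$ as in the Claim, and all partial sums have zero defect.
\end{proof}

We now turn this sum into a formula.

\begin{prop}\label{prop:pp}
Every pp formula with $s$ free variables is equivalent, in all $A$-modules, to one given by a system of width at most $3(r_0+s)$ whose free variables lie in one bag.
\end{prop}

\begin{proof}
Write the formula as $\exists x\,(xm=0\wedge xw=z)$. Here $x$ and $z$ are row vectors of lengths $g$ and $s$, while $m\in A^{g\times h}$ and $w\in A^{g\times s}$. Apply Proposition~\ref{prop:identity} to $m\colon A^h\to A^g$. We obtain a binary tree with a map $f^v$ at each node $v$. The root carries the identity, and each inner node carries the sum of the maps at its children. We can write
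\[
\partial f^v=G_vH_v,\qquad G_v\in A^{g\times r_0},\quad H_v\in A^{r_0\times h},
\]
with $H_v=0$ at the root. At a leaf, $f_0^v=u_vc_v$ for a column $u_v$ and a row $c_v$.

Introduce an $r_0$-tuple of variables $y_v$ and an $s$-tuple $z_v$ at each node, and one more variable $t_v$ at each leaf. At the root, let $z_v$ be $z$. Impose the equations
\begin{align*}
y_vH_v&=t_vc_vm, & z_v&=t_vc_vw &&\text{at a leaf }v,\\
y_vH_v&=y_{v'}H_{v'}+y_{v''}H_{v''}, & z_v&=z_{v'}+z_{v''} &&\text{at a node $v$ with children }v',v''.
\end{align*}
Taking as bags the variables of a node and of its children shows that the width is at most $3(r_0+s)$.

Suppose that $xm=0$ and $xw=z$. Then $xf_0^vm=x\,\partial f^v=xG_vH_v$. So $y_v=xG_v$, $z_v=xf_0^vw$, and $t_v=xu_v$ solve the new system. Conversely, given a solution of the new system, put $x=\sum_vt_vc_v$, summing over the leaves. Adding the equations up the tree gives $xm=0$ and $xw=z$.
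\end{proof}

The next statement completes the proof of Theorem~\ref{thm:modules}(a). We will need its second half for non-split group extensions.

\begin{thm}\label{thm:pointed}
If $M\equiv_{3(r_0+1)}N$, then $M\cong N$. If $s\geq1$ and Duplicator wins the $3(r_0+s)$-pebble game from the position $\bar a\in M^s$, $\bar b\in N^s$, then some isomorphism $M\to N$ sends $\bar a$ to $\bar b$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:pp} and Fact~\ref{fact:game}, each pp formula with one free variable defines equally many elements in $M$ and in $N$. Let $W$ be a module with generators $w_1,\dots,w_n$. Then
\[
|\Hom(W,M)|=\prod_{i=1}^n\big|\{f(w_i):f\in\Hom(W,M),\ f(w_1)=\dots=f(w_{i-1})=0\}\big|,
\]
and each set on the right is defined by a pp formula. So $|\Hom(W,M)|=|\Hom(W,N)|$ for all $W$. As in Lov\'asz's argument \cite{Lovasz}, induction over the quotients of $W$ shows that the numbers of injective homomorphisms also agree. Taking $W=M$ gives $M\cong N$.

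In the second statement, $\bar a$ and $\bar b$ satisfy the same pp formulas. Hence there are homomorphisms $f\colon M\to N$ and $g\colon N\to M$ with $f\bar a=\bar b$ and $g\bar b=\bar a$. Choose $n\geq1$ so that $e=(gf)^n$ and $e'=(fg)^n$ are idempotent. Then $f$ restricts to an isomorphism $eM\to e'N$, and $\bar a$ lies in $eM$. Since $M\cong N$, the complements $\ker e$ and $\ker e'$ are isomorphic by the Krull--Schmidt theorem.
\end{proof}

\section{Descriptive Complexity of Modules over Wild Algebras}\label{sec:wild}

The pairs that Spoiler cannot distinguish will be a non-split extension and the corresponding direct sum. We first recall why these are not isomorphic.

\begin{lem}\label{lem:end}
If $0\to Y\to N\to X\to0$ does not split, then $|\End(N)|<|\End(X\oplus Y)|$.
\end{lem}

\begin{proof}
By left exactness, $|\End(N)|\le|\Hom(X,N)|\,|\Hom(Y,N)|$. Also $|\Hom(W,N)|\le|\Hom(W,X\oplus Y)|$ for every $W$. The latter inequality is strict for $W=X$, because the identity of $X$ does not lift.
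\end{proof}

Let $k'$ be a finite field, and let $R$ be the path algebra over $k'$ of the quiver with two vertices and $33$ parallel arrows. An $R$-module $X$ consists of two spaces $X_1,X_0$ and linear maps $T_1,\dots,T_{33}\colon X_1\to X_0$. Since $\dim R=35$, cyclic modules have dimension at most $35$.

\begin{lem}\label{lem:expander}
For every $r\geq1$, there is an $R$-module of dimension $2000r$ that is not a direct summand of any module presented by a system of width at most $r$.
\end{lem}

\begin{proof}
Let $n=1000r$ and $X_1=X_0=(k')^n$. Choose the $T_i$ so that
\begin{equation}\label{eq:expand}
\dim S\ge n/4\quad\Longrightarrow\quad\dim\textstyle\sum_iT_iS>3n/4
\end{equation}
for all subspaces $S\subseteq X_1$. Such maps exist by a union bound. Indeed, there are at most $|k'|^{2n^2}$ pairs of subspaces $(S,S')$ with $\dim S\geq n/4$ and $\dim S'\le3n/4$. Random maps all send $S$ into $S'$ with probability at most $|k'|^{-33n^2/16}$.

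Suppose that $W$ is presented by a system of width at most $r$, and that homomorphisms $u\colon X\to W$ and $v\colon W\to X$ satisfy $vu=1$. Let $\Phi$ be the free module on the variables. We also write $v$ for the induced homomorphism $\Phi\to X$. Choose a linear lift $\tilde u\colon X_1\to\Phi_1$ of $u|_{X_1}$.

Take a rooted tree decomposition in which each node has at most two children and the root bag is empty. For a node $t$, let $\beta_t$ be its bag. Let $\gamma_t$ be the set of variables that occur below $t$ but not in $\beta_t$, and let $\epsilon_t$ be the projection of $\Phi$ onto the coordinates in $\gamma_t$. Put $h_t=v\epsilon_t\tilde u\colon X_1\to X_1$.

The map $h_t$ is zero at the leaves and is the identity at the root. The set $\gamma_t$ is the disjoint union of the corresponding sets of the children and at most $2r$ further variables. So $\rk h_t$ exceeds the sum of the ranks at the children by at most $70r$. Hence some node $t$ satisfies
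\[
n/3<\rk h_t\le2n/3+70r<3n/4 .
\]

Let $S_t\subseteq X$ be the submodule generated by $v(\beta_t)$, so that $\dim S_t\le35r$. An equation that involves a variable of $\gamma_t$ has all of its variables in $\gamma_t\cup\beta_t$. So $v\epsilon_t$ induces a homomorphism $W\to X/S_t$. Its composite $f\colon X\to X/S_t$ with $u$ agrees with $h_t$ on $X_1$, modulo $S_t$.

Applying \eqref{eq:expand} to the kernel of $h_t$ gives $\dim f(X_0)<n/4$. Applying it to the image of $h_t$ gives $\dim f(X_0)>3n/4-35r>n/4$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:wild}
Let $A$ be wild. For every $r\geq1$ there is a non-split exact sequence $0\to Y\to N\to X\to0$ of $A$-modules with $\dim N=O(r)$ and $N\equiv_rX\oplus Y$.
\end{prop}

\begin{proof}
We first prove this for $R$, over any finite field $k'$. Summands of modules presented in width at most $r$ are closed under direct sums. So by Lemma~\ref{lem:expander}, some indecomposable module $X$ of dimension $O(r)$ is not such a summand. In particular, $X$ is not projective.

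Take the almost split sequence $0\to Y\to N\to X\to0$ \cite[Ch.~V]{ARS}. It does not split, its first term $Y=D\mathrm{Tr}X$ has dimension $O(\dim X)$, and every homomorphism to $X$ other than a split epimorphism lifts to $N$. If $W$ is presented in width at most $r$, then no homomorphism $W\to X$ is a split epimorphism. Hence
\[
|\Hom(W,N)|=|\Hom(W,X)|\,|\Hom(W,Y)|,
\]
and $N\equiv_rX\oplus Y$ by Fact~\ref{fact:game}.

Now let $A$ be wild. Take a bimodule $T$ as in the definition of wildness, for the path algebra of our quiver over $\kb$. Let $t$ be its rank. It is defined over some finite field $k'\supseteq k$. Apply the exact functor $-\otimes_RT$ to the sequence constructed above over $k'$, with $tr$ in place of $r$.

This functor sends a module $M$ to $M^t$, on which $A$ acts through matrices over $R$. So a system of width $r$ over $A$ becomes a system of width $tr$ over $R$. This gives the required $\equiv_r$-equivalence.

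By Lemma~\ref{lem:end}, $N\not\cong X\oplus Y$. By the Noether--Deuring theorem, this remains true over $\kb$. By the choice of $T$, the new sequence therefore does not split over $A\otimes_kk'$. It does not split over $A$ either. Indeed, $k'/k$ is separable, so averaging an $A$-linear splitting with the separability idempotent would make it $k'$-linear.
\end{proof}

Proposition~\ref{prop:wild} and Lemma~\ref{lem:end} give the lower bound in Theorem~\ref{thm:modules}(b). The matching upper bound holds for all modules, so Theorem~\ref{thm:modules} is proved.

\section{Descriptive Complexity of Group Extensions}

We begin with the tame case. The additional work is to define the normal subgroup, and to record the extension class, using $O(d)$ pebbles.

\begin{proof}[Proof of Theorem~\ref{thm:groups}(a)]
Enlarge $V$ to a maximal elementary Abelian normal $p$-subgroup. This replaces $Q$ by a quotient, which still satisfies the hypothesis. So $A=\F_pQ$ is tame. Let $\Sigma$ be a Sylow $p$-subgroup of $Q$. It has a cyclic subgroup of index at most $2$. The standard presentations of $\Sigma$ have at most three relations, so $\dim H^2(\Sigma,\F_p)\le3$.

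\emph{Defining $V$.} Let $O=O_p(G)$. By the Baer--Suzuki theorem, $x\in O$ if and only if $\langle x,x^y\rangle$ is a $p$-group for every $y$. The group $O/C_O(V)$ acts faithfully on $V$. It is a section of $\Sigma$, so it has a cyclic subgroup of index at most $2$. A cyclic $p$-group acting faithfully has a vector with trivial stabilizer. With one more vector, we obtain $v_1,v_2\in V$ such that $C_O(V)=C_O(v_1,v_2)$. By the maximality of $V$,
\[
V=\{x\in Z(C_O(v_1,v_2)):x^p=1\}.
\]
Thus $V$ is defined by a formula with $O(1)$ variables and the parameters $v_1,v_2$.

\emph{Recording the extension.} Choose $g_1,\dots,g_d$ that generate $G$ modulo $V$. Put $L=\langle g_1,\dots,g_d\rangle$ and $V_0=L\cap V$. For a simple $A$-module $S$, the five-term exact sequence contains
\[
H^1(L,S)\longrightarrow\Hom_A(V_0,S)\longrightarrow H^2(Q,S).
\]
The first term has dimension at most $d\dim S$. The last embeds in $H^2(\Sigma,S)$, which has dimension at most $3\dim S$, since all composition factors of $S$ over $\Sigma$ are trivial. So $\dim\Hom_A(V_0,S)\le\dim\Hom_A(A^{d+3},S)$ for every simple $S$. It follows that $V_0$ is generated as a module by $s=d+3$ elements $a_1,\dots,a_s$.

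\emph{The game.} Suppose that Duplicator wins on $G$ and $H$ with $d+3(r_0+s)+O(1)$ pebbles, where the last constant is large enough. Spoiler pebbles the $g_i$, the $a_j$, and $v_1,v_2$. We mark their images in $H$ with primes. The pebbles on the $g_i$ and on $v_1,v_2$ will not move again.

By Fact~\ref{fact:game}, the formula that defines $V$ defines an elementary Abelian normal subgroup $V'\le H$ of order $|V|$. Moreover, Duplicator's bijections map $V$ onto $V'$. The assignment $g_i\mapsto g_i'$ extends to an isomorphism $\psi\colon L\to L'=\langle g_1',\dots,g_d'\rangle$. It satisfies $\psi(V_0)=L'\cap V'$ and $\psi(a_j)=a_j'$. Comparing orders gives $H=L'V'$, so $V'$ becomes an $A$-module.

Every linear equation over $A$ is a word equation in its variables and the $g_i$. Hence Duplicator's strategy restricts to a winning strategy in the $3(r_0+s)$-pebble game on the modules $V$ and $V'$, from the position $(\bar a,\bar a')$. By Theorem~\ref{thm:pointed}, there is a module isomorphism $\varphi\colon V\to V'$ with $\varphi(a_j)=a_j'$. It agrees with $\psi$ on $V_0$. So $xv\mapsto\psi(x)\varphi(v)$, for $x\in L$ and $v\in V$, is a well-defined isomorphism $G\to H$.
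\end{proof}

For the lower bounds we pass from modules to semidirect products.

\begin{lem}\label{lem:transfer}
Let $V\equiv_rV'$ be $\F_pQ$-modules. Then $Q\ltimes V\equiv_rQ\ltimes V'$. Suppose further that $|\End(V)|\ne|\End(V')|$, and that $|V:C_V(q)|>|Q|$ for all $1\ne q\in Q$. Then the two groups are not isomorphic.
\end{lem}

\begin{proof}
Duplicator plays $(q,v)\mapsto(q,f(v))$, where $f$ is the bijection from the module game. A word $w$ in the pebbled elements $(q_i,v_i)$ evaluates to $(w(\bar q),\sum_iv_ia_i)$, where $a_i\in\F_pQ$ depends only on $w$ and $\bar q$. So this strategy wins.

An Abelian subgroup of index $|Q|$ in $Q\ltimes V$ meets $V$ in a subgroup of index at most $|Q|$, and centralizes that subgroup. By hypothesis, it must therefore equal $V$. So an isomorphism of the two groups sends $V$ to $V'$. It makes these modules isomorphic up to an automorphism of $Q$, and this forces $|\End(V)|=|\End(V')|$.
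\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}(b)]
The algebra $A=\F_pQ$ is wild. Take $X,Y,N$ from Proposition~\ref{prop:wild}, and choose $s$ with $p^s>|Q|$. Put $V=N\oplus A^s$ and $V'=X\oplus Y\oplus A^s$. Then $V\equiv_rV'$ by Fact~\ref{fact:game}. Also $V$ is a non-split extension of $Y\oplus A^s$ by $X$, so $|\End(V)|<|\End(V')|$ by Lemma~\ref{lem:end}. The summand $A^s$ ensures the remaining hypothesis of Lemma~\ref{lem:transfer}. We obtain non-isomorphic $\equiv_r$-equivalent groups of order $p^{O(r)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hella}]
Let $Q_0=\mathbb Z_2^3$, whose group algebra over $\F_2$ is wild. As in the preceding proof, take $\F_2Q_0$-modules $M\equiv_{2r}M'$ of dimension $O(r)$, with $|\End(M)|\neq|\End(M')|$, and each with six copies of the regular module as a summand. Put
\[
Q=Q_0\times\mathrm{GL}_2(2),\qquad V=M\otimes\F_2^2,\qquad V'=M'\otimes\F_2^2,\qquad G=Q\ltimes V.
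\]
Then $V\equiv_rV'$, since a pebble on $V$ can be simulated by two pebbles on $M$. Tensoring with the absolutely irreducible module $\F_2^2$ does not change the endomorphism rings. As $|Q|=48<2^6$, Lemma~\ref{lem:transfer} shows that $G$ requires $\Omega(\log|G|)$ pebbles in the $1$-ary game.

Now play the $2$-ary game on $G$ and an arbitrary group $H$ of the same order. Spoiler pebbles the $48$ elements of $Q$, and six vectors of $V$ whose common centralizer in $G$ is $V$. Spoiler then lifts two more pairs of pebbles, and Duplicator chooses a bijection $f$. Unless Spoiler can win at once, $f$ preserves every word equation in two elements and the pebbled ones. We show that $f$ is then an isomorphism.

The set $f(V)$ is the centralizer of the images of the six vectors. So it is a subgroup, and it is elementary Abelian. Also $f$ maps $Q$ isomorphically onto a subgroup of $H$. Considering the pairs $(v,qv)$ and $(v,va)$ gives
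\[
f(qv)=f(q)f(v),\qquad f(va)=f(v)a\qquad(q\in Q,\ v\in V,\ a\in\F_2Q),
\]
where $Q$ acts on $f(V)$ by conjugation through $f$. It remains to show that $f$ is additive on $V$.

The group algebra of $\mathrm{GL}_2(2)$ maps onto $M_2(\F_2)$. So there are elements $e_{ij}\in\F_2Q$ that act on $V$ as matrix units. For $x,y\in Ve_{11}$, put $z=x+ye_{12}$. Then $ze_{11}=x$ and $ze_{21}=y$, so
\[
f(x+y)=f\big(z(e_{11}+e_{21})\big)=f(z)e_{11}+f(z)e_{21}=f(x)+f(y).
\]
Likewise, $f$ is additive on $Ve_{22}$. Finally, $f(v)=f(v)(e_{11}+e_{22})=f(ve_{11})+f(ve_{22})$ for every $v\in V$. So $f$ is additive. Thus $56$ pebbles and $28$ rounds suffice.
\end{proof}

\section{Conclusion}

Over a finite field, the representation type of an algebra determines the descriptive complexity of its modules. Tame algebras need a constant number of variables, and wild algebras need, up to a constant factor, as many as are needed to name a generating set. The same line separates bounded from unbounded WL dimension for extensions of elementary Abelian groups by a fixed group. We close with some questions.

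\begin{question}
Our constant $r_0$ is large. What is the largest WL dimension of a module over a tame algebra? Does a number of rounds polylogarithmic in the dimension of the module suffice?
\end{question}

\begin{question}
Does the dichotomy of Theorem~\ref{thm:modules} extend to all finite rings? The rings $(\mathbb Z/p^e\mathbb Z)Q$ would cover extensions of Abelian $p$-groups of bounded exponent.
\end{question}

\begin{question}
In Theorem~\ref{thm:groups}(a), can the number of generators of $Q$ be replaced by a function of the WL dimension of $Q$?
\end{question}

\begin{question}
For which finite algebras does the $2$-ary game identify all modules with a bounded number of pebbles? This class contains the tame algebras. By the proof of Theorem~\ref{thm:hella}, it also contains every algebra of the form $M_2(A)$.
\end{question}

\end{document}
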